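\documentclass[11pt]{amsart}
\usepackage{palatino, mathpazo}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\T}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Counting solutions of mean field equations on tori]
{Lam\'e equations, period integrals and the number of solutions of
the mean field equations on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every flat torus the equation $\triangle u + e^u =
8\pi n\delta_0$ has at most $n/2 + C$ solutions up to scaling, where
$C$ is an absolute constant, and that on the hexagonal torus it has
at least $n/2 - C$. The best upper bound known before was $n$.

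We also find, for each fixed torus, the limit of the number of
solutions divided by $n$. It is positive exactly for the rhombus
tori other than the square one.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

At the critical values of its parameter, the mean field equation on
a flat torus is sensitive to the shape of the torus. Some tori carry
no solution and others carry several. In this paper we ask how many
there can be.

Let $T = \mathbb{C}/\Lambda$ be a flat torus, $G$ its Green function
and $n$ a positive integer. The solutions of
\begin{equation}\label{mfe}
\triangle u + e^u = 8\pi n\,\delta_0 \quad\mbox{on $T$}
\end{equation}
come in one parameter scaling families. We write $N_n(T)$ for the
number of these families. Lin and Wang \cite{LW} proved that $N_1(T)
\le 1$, and deduced that $G$ has three or five critical points.
Another proof was given by Bergweiler and Eremenko \cite{BE}.

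For general $n$, Chai, Lin and Wang \cite{CLW} showed that the role
of $G$ is taken by the multiple Green function
$$
G_n(z_1, \ldots, z_n) = \sum_{i < j} G(z_i - z_j) - n\sum_i G(z_i).
$$
Up to permutations, $G_n$ has at most $2n + 1$ critical points with
$\{z_i\} = \{-z_i\}$ and exactly $2N_n(T)$ others. Moreover $N_n(T)$
is the number of values of $B$ for which the Lam\'e equation $y'' =
(n(n + 1)\wp + B)y$ has unitary monodromy. This number vanishes for
rectangular tori \cite{CL1}, and Eremenko \cite{E} proved that it is
always finite. The best result so far is the recent theorem of Chen
and Lin \cite{CL2} that
$$
N_n(T) \le n.
$$
They showed that equality occurs for $n = 2, 3$, and left open
whether it occurs for $n \ge 4$. Our first main result shows that
for large $n$ only half of this number can be reached.

\begin{theorem}[Upper Bound]\label{upper}
There is an absolute constant $C$ such that
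$$
N_n(T) \le \frac{n}{2} + C
$$
for all $n \ge 1$ and all flat tori $T$.
\end{theorem}

The second one shows that this is optimal up to the value of $C$.
The example is the torus on which Lin and Wang first found five
critical points.

\begin{theorem}[Sharpness]\label{sharp}
For the hexagonal torus $T = \mathbb{C}/(\mathbb{Z} +
\mathbb{Z}e^{\pi i/3})$ we have $N_n(T) \ge n/2 - C$ for all $n$.
\end{theorem}

Thus $\max_T N_n(T) = n/2 + O(1)$. In terms of Green functions,
$G_n$ has at most $3n + O(1)$ critical points, in place of the $4n +
1$ allowed by \cite{CL2}.

It is natural to ask next which tori have a number of solutions
comparable to $n$. This has a complete answer.

\begin{theorem}[Moduli Dependence]\label{density}
For every flat torus $T$ the limit $d(T) = \lim_{n \to \infty}
N_n(T)/n$ exists.
\begin{itemize}
\item[(1)] If $T$ is hexagonal then $d(T) = \frac12$.
\item[(2)] If $T$ is a rhombus torus, neither hexagonal nor square,
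then $0 < d(T) < \frac12$.
\item[(3)] For all other tori $d(T) = 0$.
\end{itemize}
\end{theorem}

The value in (2) is given by an elliptic integral, see
(\ref{d-formula}).

We do not determine the exact maximum of $N_n$. We have not computed
$C$, so for small $n$ Theorem \ref{upper} adds nothing to
\cite{CL2}. We expect that $\max_T N_n(T) = \lfloor (n + 3)/2
\rfloor$ for $n \ge 2$. This agrees with the known cases $n = 2, 3$,
but we have no proof.

The proof starts from the key result of \cite{CL2}, that all
solutions are non-degenerate and have the same index (Theorem A in
\S2). We localize the degree count made there. A small disc in the
$B$-plane which contains two roots of the Lam\'e polynomial and no
solution lowers the bound $n$ by one (Proposition \ref{count}). For
large $n$, most of the $2n + 1$ roots come in close pairs along
three arcs, studied in \S3. A solution can lie near such a pair only
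if a certain phase is almost an integer. From one pair to the next,
this phase moves by the real part of a ratio of periods, which lies
strictly between $-1$ and $0$. So two consecutive pairs cannot both
carry a solution.

The main work is to make this uniform over the moduli space. The
asymptotic estimate of \S4 remains valid when the torus degenerates,
and \S5 applies it away from the rectangular tori. Near those the
phase hardly moves, and a separate argument is given in \S6.
Theorems \ref{sharp} and \ref{density} are proved in \S7.

Two of our tools are borrowed. The three arcs are known from the
distribution of Van Vleck zeros, see Shapiro, Takemura and Tater
\cite{STT} and Mart\'inez-Finkelshtein and Rakhmanov \cite{MR}. The
ratios $p_i/p_j$ below are essentially square roots of
Fock--Goncharov coordinates, and it is a familiar principle that
these are approximated by exponentials of periods \cite{GMN}. We
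prove the uniform versions that we need.

The letters $c$, $C$ denote positive constants which may change from
line to line. We write $a \lesssim b$ for $a \le Cb$, and $a \asymp
b$ for $a \lesssim b \lesssim a$.

\section{A Counting Inequality via Monodromies}

Choose a basis $\omega_1, \omega_2$ of $\Lambda$ with
$\im(\omega_2/\omega_1) > 0$ such that, with $\omega_3 = -\omega_1 -
\omega_2$, the triangle with sides $\omega_1, \omega_2, \omega_3$
has no obtuse angle. Let $e_j = \wp(\omega_j/2)$, and let $\T$ be
the closed triangle with vertices $e_1, e_2, e_3$.

By the classical mapping property of the modular function, the
vertices are in counterclockwise order and every shape of $\T$
occurs. The triangle collapses to a segment exactly when $T$ is
rectangular, with $e_3$ in the middle if $\omega_1 \perp \omega_2$.
We regard a collapsed triangle as a limit of proper ones. Also $|e_1
- e_2| = |e_1 - e_3|$ if and only if $|\omega_2| = |\omega_3|$. Each
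statement below has cyclic versions. By complex conjugation it also
has mirror versions, in which two indices are exchanged.

Put $\mu = \sqrt{n(n + 1)}$ and $B = -\mu^2 E$, so that the Lam\'e
equation reads
\begin{equation}\label{lame}
y'' = \mu^2(\wp(z) - E)\,y.
\end{equation}
We recall Hermite's theory (\cite[\S23.7]{WW}, \cite{CLW}). There
are meromorphic solutions $y_\pm = z^{-n}(1 + O(z))$ with $y_-(z) =
(-1)^n y_+(-z)$ and
$$
y_\pm(z + \omega_j) = e^{\pm iA_j}y_\pm(z), \qquad A_1 + A_2 + A_3 = 0.
$$
Their Wronskian $W = y_+y_-' - y_+'y_-$ satisfies $W^2 = \ell(E)$,
where the Lam\'e polynomial $\ell$ has degree $2n + 1$. Its roots
are simple for almost every $T$. The solution $y_+$ depends
holomorphically on the point $(E, W)$ of this curve. As $E \to
\infty$ we have $y_+'/y_+ = \pm\mu\sqrt{-E} + o(1)$, locally
uniformly off $\Lambda$.

We call $E$ {\it unitary} if $\ell(E) \ne 0$ and the $A_j$ are real.
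By \cite{CLW}, $N_n(T)$ is the number of unitary values. We use the
following result from \cite[Theorem 1.1 and its proof]{CL2}.
\medskip

\noindent {\bf Theorem A} (Chen and Lin). {\it Let $n \ge 2$. There
are at most $n$ unitary values, and at each of them}
$$
\im\left(\overline{\frac{dA_1}{dE}}\;\frac{dA_2}{dE}\right) < 0.
$$

In \cite{CL2} this is written as $\im(\overline{\tau_r}\tau_s) < 0$,
where $(A_1, A_2) = 2\pi(-s, r)$ and $(\tau_r, \tau_s) = 8\pi^2(s_B,
-r_B)$. From now on $n \ge 2$.

Let $y = z^{n + 1}(1 + O(z^2))$ be the solution of (\ref{lame})
which vanishes at $0$. It has parity $(-1)^{n + 1}$. Our basic
objects are the entire functions
$$
p_j(E) = (y^2)'(\omega_j/2), \qquad j = 1, 2, 3.
$$

\begin{lemma}\label{sines}
\begin{itemize}
\item[(1)] We have $\sin A_j = c_n W p_j$ with a constant $c_n \ne
0$, and
\begin{equation}\label{cosines}
p_1^2 = p_2^2 + p_3^2 + 2p_2p_3\cos A_1.
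\end{equation}
The functions $p_1$ and $p_2$ have no common zero.
\item[(2)] Suppose that $p_1p_2p_3 \ne 0$ at $E$. Then $E$ is
unitary if and only if the ratios $p_i/p_j$ are real and the $|p_j|$
satisfy the strict triangle inequalities.
\item[(3)] If $\omega_1 \in \mathbb{R}$, $\omega_2 \in i\mathbb{R}$
and $E \in \mathbb{R}$, then $p_1 \in \mathbb{R}$, $p_2 \in
i\mathbb{R}$ and $|p_3|^2 = |p_1|^2 + |p_2|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By parity $y_+ - y_-$ is a multiple of $y$. Taking the Wronskian
with $y_+$ gives $y_+ - y_- = -Wy/(2n + 1)$. The Wronskian of $y(z)$
and $y(z - \omega_j)$, evaluated at $\omega_j/2$, is $(-1)^n p_j$.
That of $y_+ - y_-$ and $e^{-iA_j}y_+ - e^{iA_j}y_-$ is $-2iW\sin
A_j$. This proves $\sin A_j = c_nWp_j$ for $W \ne 0$, hence always.
Formula (\ref{cosines}) follows from the same identity for the sines
of three angles with sum zero.

If $p_1 = p_2 = 0$, then each translation multiplies $y$ by a
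constant. So $y$ has no poles, and $y'/y$ is an elliptic function
with only positive residues, which is impossible. This proves (1).
Part (2) follows from (1), because (\ref{cosines}) and its cyclic
versions turn the triangle inequalities into $-1 < \cos A_j < 1$.

In (3), the function $(y^2)'$ is odd and real on $\mathbb{R}$, and
$\cos A_1$, $\cos A_2$ are real. By (1), $p_3 = -p_1\cos A_2 -
p_2\cos A_1$ and $p_1\sin A_2 = p_2\sin A_1$. Hence $|p_3|^2 =
p_1^2\cos^2A_2 - p_2^2\cos^2A_1 = p_1^2 - p_2^2$.
\end{proof}

By a {\it gap} we mean a closed Jordan domain $D$ in the $E$-plane
such that $D$ contains two roots of $\ell$, counted with
multiplicity, and $\cos A_j \notin [-1, 1]$ on $\p D$ for some $j$.
A gap is {\it occupied} if it contains a unitary value, and {\it
empty} otherwise.

\begin{proposition}\label{count}
If there are $H$ pairwise disjoint empty gaps, then $N_n(T) \le n -
H$.
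\end{proposition}

\begin{proof}
By Theorem A and the implicit function theorem, the unitary values
persist under a small change of $T$. So do the gaps. It is therefore
enough to bound the number $N$ of unitary values outside $H$
disjoint gaps, assuming that $\ell$ has simple roots.

Let $h_j = \im A_j$. These are defined up to a common sign, so $g =
(h_1 - ih_2)^2$ is a continuous function on $\mathbb{C}$. Its zeros
are the roots of $\ell$ and the unitary values. In a local
holomorphic coordinate, the Jacobian of $h_1 - ih_2$ is
$\im(\overline{A_1'}A_2')$.

By Theorem A, $g$ has local degree $-2$ at a unitary value. At a
root of $\ell$ we use the coordinate $W$. By Lemma \ref{sines}(1)
the differential of $h_1 - ih_2$ at $W = 0$ is not zero, so its
local degree is $0$ or $\pm 1$. This is also the local degree of $g$
in the variable $E$.

As $E \to \infty$, $iA_j = \pm\omega_j\mu\sqrt{-E} + o(1)$ with a
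common sign. So $h_1 - ih_2$ is asymptotic to an orientation
preserving real linear function of $\sqrt{-E}$, and $g$ has degree
$1$ on large circles. On the boundary of a gap some $h_j$ does not
vanish. There $g$ omits a ray from $0$ and has degree $0$. Summing
over the zeros outside the gaps, we get $1 \le -2N + (2n + 1 - 2H)$.
\end{proof}

Wherever the $p_j$ do not vanish, we write
\begin{equation}\label{kj}
\frac{p_3}{p_2} = -e^{-\pi ik_1}, \qquad \frac{p_1}{p_3} = -e^{-\pi
ik_2}, \qquad \frac{p_2}{p_1} = -e^{-\pi ik_3}.
\end{equation}
The next lemma produces gaps and tells when they are empty.

\begin{lemma}\label{gap}
Let $m \in \mathbb{Z}$, and suppose that $k_1$ is a holomorphic
coordinate near a closed disc $D_m = \{|k_1 - m| \le \frac14\}$.
Suppose that on $D_m$
$$
|p_1/p_2| \le \beta \le \tfrac{1}{100} \quad\mbox{and}\quad
|dk_3/dk_1| \le S.
$$
Then $D_m$ is a gap. If it is occupied, then the value of $\re k_3$
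at the center $k_1 = m$ is within $S\beta$ of an integer.
\end{lemma}

\begin{proof}
Put $u = p_3/p_2$ and $q = p_1/p_2$. By (\ref{cosines}),
$$
\cos A_1 = \cos\pi k_1 + \frac{q^2}{2u}, \qquad 2\cos A_2 =
\frac{u^{-1} - u}{q} - \frac{q}{u}.
$$
On $\p D_m$ we have $|u^{-1} - u| = 2|\sin\pi k_1| \ge \sqrt2$, so
$|\cos A_2| > 1$. By Rouch\'e's theorem $\sin^2A_1 = c_n^2\ell\,
p_1^2$ has two zeros in $D_m$, and these are roots of $\ell$.

At a unitary value, $u$ and $q$ are real and $\bigl||u| - 1\bigr| <
|q|$. Thus $\re k_1 = m$, $|\im k_1| \le \beta$ and $\re k_3 \in
\mathbb{Z}$. The last assertion follows.
\end{proof}

On such a gap $|p_1|$ is the smallest of the three $|p_j|$. Hence
gaps obtained from different cyclic versions of the lemma are
disjoint.

\section{Period Integrals and the Three Legs}

In this section $\T$ is a proper triangle and $E \in \T$. The
differential
$$
\phi = \sqrt{\frac{x - E}{(x - e_1)(x - e_2)(x - e_3)}}\,dx, \qquad
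\phi \sim \frac{dx}{x} \quad (x \to \infty),
$$
is single valued outside $\T$. Integrating along the outer edge of
the side $[e_2, e_3]$, we define
\begin{equation}\label{K}
K_1(E) = \frac{1}{\pi i}\int_{e_2}^{e_3}\phi =
\left\langle\sqrt{\frac{E - x}{e_1 - x}}\right\rangle.
\end{equation}
Here the root is the principal one, and $\langle\cdot\rangle$ is the
average over $x = e_2 + s(e_3 - e_2)$ with respect to
$ds/(\pi\sqrt{s(1 - s)})$. The functions $K_2$, $K_3$ are defined
cyclically. We have $K_j(e_j) = 1$, and the residue at infinity
gives
$$
K_1 + K_2 + K_3 = 2.
$$

Let $\Theta_j$ be the angle of $\T$ at $e_j$, $R_j$ the length of
the opposite side and $d_j = |E - e_j|$. Let $\theta_{jk}$ be the
angle at $e_j$ between $E$ and $e_k$, and put $\Omega_3 =
\theta_{13} + \theta_{23}$, with $\Omega_1$, $\Omega_2$ defined
cyclically. For $E$ in the interior of $\T$, the cross ratio
$$
X = \frac{(e_3 - e_2)(e_1 - E)}{(E - e_2)(e_1 - e_3)}, \qquad 1 - X =
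\frac{(E - e_3)(e_1 - e_2)}{(E - e_2)(e_1 - e_3)}
$$
has $\arg X = -\Omega_3$ and $\arg(1 - X) = \Omega_1$. So the
triangle with vertices $1, X, 0$ has angles $\Omega_1, \Omega_2,
\Omega_3$, and its opposite sides are proportional to $R_1d_1,
R_2d_2, R_3d_3$.

Let $F = {}_2F_1(\frac12, \frac12; 1; \cdot)$, which has no zero in
$\mathbb{C} \setminus [1, \infty)$.

\begin{lemma}\label{ratio}
In the interior of $\T$,
\begin{equation}\label{sigma}
K_1' = \frac{\pm F(X)}{2\sqrt{(E - e_2)(e_1 - e_3)}}, \qquad \sigma
:= \frac{K_3'}{K_1'} = i\,\frac{F(1 - X)}{F(X)}.
\end{equation}
Moreover $\im\sigma > 0$, $|\sigma + \frac12| > \frac12$ and
\begin{equation}\label{slope}
\frac{\Omega_3}{\pi} \le -\re\sigma \le 1 - \frac{\Omega_2}{\pi}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating (\ref{K}) gives a complete elliptic integral of the
first kind. A M\"obius substitution brings it to the stated form. In
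the cyclic formula for $K_3'$ the cross ratio is $(X - 1)/X$, and
$F((X - 1)/X) = \sqrt{X}F(1 - X)$. This gives $\sigma$ up to a sign.
The sign is fixed by the center of an equilateral triangle, where
$\sigma = e^{2\pi i/3}$ by symmetry.

Thus $\sigma$ is the inverse of the modular function. It maps $\{\im
X < 0\}$ onto $\{\im\sigma > 0,\ -1 < \re\sigma < 0,\ |\sigma +
\frac12| > \frac12\}$, with $\re\sigma = -1$ on $(-\infty, 0)$ and
$\re\sigma = 0$ on $(0, 1)$. These two intervals have harmonic
measures $\Omega_3/\pi$ and $\Omega_2/\pi$ at $X$. So (\ref{slope})
follows from the maximum principle.
\end{proof}

We will also use that $\sigma - (\pi i)^{-1}\log X$ is holomorphic
in $\mathbb{C} \setminus [1, \infty)$, and that $e^{\pi i\sigma} =
\frac{X}{16}(1 + \frac{X}{2} + \cdots)$ near $X = 0$.

\begin{lemma}[The Three Legs]\label{legs}
There are an interior point $E_c$ of $\T$ and analytic arcs
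$\gamma_j$ from $E_c$ to $e_j$, lying in the interior of $\T$ except
for $e_j$, along which $K_j$ is real and strictly increasing. The
lengths $L_j = 1 - K_j(E_c) > 0$ satisfy
$$
L_1 + L_2 + L_3 = 1.
$$
On $\gamma_1$ we have $\im K_3 = -\im K_2 \ge 0$.
\end{lemma}

\begin{proof}
By (\ref{K}), $\im K_1 > 0$ on the side $(e_1, e_2]$ and $\im K_1 <
0$ on the side $(e_1, e_3]$. Near $e_1$ we have $1 - K_1 \sim (E -
e_1)/(2b)$, where $b = \sqrt{(e_2 - e_1)(e_3 - e_1)}$ points along
the interior bisector. So a curve on which $K_1$ is real and
decreasing enters $\T$ at $e_1$. Since $K_1' \ne 0$, it continues
until it reaches the boundary, necessarily on the open side $(e_2,
e_3)$. Call this arc $\Gamma_1$, and define $\Gamma_2$, $\Gamma_3$
likewise.

Any two of these arcs cross, and at a crossing all three $K_j$ are
real. Since $\im\sigma > 0$, the function $\im K_3$ increases
strictly with $K_1$ along $\Gamma_1$. Hence there is only one
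crossing point $E_c$ on $\Gamma_1$. Let $\gamma_j$ be the part of
$\Gamma_j$ between $E_c$ and $e_j$. The remaining assertions follow
from $\sum K_j = 2$.
\end{proof}

\begin{lemma}\label{inside}
For each $\epsilon > 0$ there is $\alpha > 0$ such that, if all
$\Theta_j \le \pi - \epsilon$, then $\Omega_2, \Omega_3 \ge \alpha$
on $\gamma_1 \setminus \{e_1\}$.
\end{lemma}

\begin{proof}
Constants here depend on $\epsilon$. We claim that for small
$\alpha$,
\begin{equation}\label{claim}
\Theta_1 \ge \epsilon/2 \mbox{ and } \theta_{13} \le \alpha
\quad\Longrightarrow\quad \im K_1 < 0.
\end{equation}
A mirror version says that $\Theta_2 \ge \epsilon/2$ and
$\theta_{23} \le \alpha$ imply $\im K_2 > 0$. Both conclusions are
false on $\gamma_1$, while $\Theta_1 + \Theta_2 \ge \epsilon$. Hence
$\Omega_3 \ge \alpha$, and $\Omega_2 \ge \alpha$ follows by
symmetry.

To prove (\ref{claim}), put $b_j = (e_j - e_1)/(E - e_1)$. Moving
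the contour in (\ref{K}) to the cut $[e_1, E]$ gives
$$
1 - K_1 = \frac1\pi\int_0^1\sqrt{\frac{1 - s}{s}}\,
\frac{ds}{\sqrt{(b_2 - s)(b_3 - s)}}.
$$
We have $-\arg b_2 = \theta_{12} \ge \epsilon/4$. Thus $-\arg(b_2 -
s) \in [\epsilon/4, \pi]$ and $|b_2 - s| \asymp |b_2| + s$.

Next, $\arg b_3 = \theta_{13} \le \alpha$ and $\arg(b_3 - 1) =
\theta_{13} + \theta_{31} \le \pi - \epsilon/2$. Thus $|b_3 - s|
\asymp |b_3 - 1| + 1 - s$. Since $\im b_3 \le \alpha(1 + |b_3 -
1|)$, we get $0 \le \arg(b_3 - s) \le C\sqrt\alpha$ for $s \le 1 -
\sqrt\alpha$.

On this range the integrand therefore has argument in $[\epsilon/10,
\pi/2]$. By the two size estimates, the integral of its modulus over
$[1 - \sqrt\alpha, 1]$ is at most $C\sqrt\alpha$ times that over
$[0, \frac12]$. So $\im(1 - K_1) > 0$ for small $\alpha$.
\end{proof}

\section{Uniform Asymptotics via Riccati Equations}

The ratios $p_i/p_j$ and the $K_j$ depend only on the configuration
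$(e_1, e_2, e_3, E)$ up to complex affine maps. We say that a second
configuration is {\it $c$-near} to a given one if each of the six
differences of the four points is multiplied by a factor within $c$
of $1$. All functions are extended to such configurations by
analytic continuation.

For $E \in \T$, where $\T$ may be collapsed, put
$$
\kappa_1 = \frac{\mu\,d_1}{\sqrt{(d_1 + R_2)(d_1 + R_3)}} \le \mu,
$$
define $\kappa_2$, $\kappa_3$ cyclically, and let $\kappa =
\min\kappa_j$.

\begin{lemma}\label{wkb}
There are absolute constants $c_0$, $C_0$ with the following
property. Let $E \in \T$ and $\kappa \ge C_0$. At all $c_0$-near
configurations the $p_j$ do not vanish, and (\ref{kj}) holds with
holomorphic functions
$$
k_j = \mu K_j + \ep_j, \qquad |\ep_1| \lesssim \frac{1}{\kappa_2} +
\frac{1}{\kappa_3} \quad\mbox{and cyclically}.
$$
If moreover $R_1 \le c_0d_2$, then $|\ep_1| \lesssim
R_1/(d_2\kappa_2)$.
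\end{lemma}

\begin{proof}
We use the Liouville--Green transformation \cite[Ch.~6]{O}. Let $x =
\wp(z)$, $P = 4\prod(x - e_j)$, $Q = \mu^2(x - E)$ and $dt =
\sqrt{Q}\,dz = -\frac12\mu\phi$. Write $y = Q^{-1/4}v$ and $dv/dt =
(1 + w)v$. Then
\begin{equation}\label{riccati}
\frac{dw}{dt} = V - 2w - w^2, \qquad V = \frac{P'(x)}{8\mu^2(x -
E)^2} - \frac{5P(x)}{16\mu^2(x - E)^3}.
\end{equation}
As $x \to \infty$, $w$ tends to $(n + \frac12)/\mu - 1 =
O(\mu^{-2})$. At a half period $dQ/dz = 0$, so there
\begin{equation}\label{endpoint}
(y^2)' = 2(1 + w)v^2.
\end{equation}

Step 1: (Estimate Along a Ray). Consider the ray $x = e_1 + s\nu$,
$s \ge 0$, where the unit vector $\nu$ is opposite to the interior
bisector at $e_1$. On it
$$
|x - E| \asymp s + d_1, \qquad |x - e_2| \asymp s + R_3, \qquad |x -
e_3| \asymp s + R_2.
$$
Let $\psi_E, \psi_2, \psi_3$ be the arguments of these three
differences, measured from $\nu$. Then $\psi_2$ and $\psi_3$ have
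opposite signs and size at most $\pi/2$, and $\psi_E$ lies between
them. Thus the argument $\frac12(\psi_E - \psi_2 - \psi_3)$ of
$\phi/ds$ has size at most $\pi/4$.

For a $c_0$-near configuration we keep $\nu$ fixed. The three
differences then change by factors $1 + O(c_0)$. So in all cases
$\re dt \ge \frac12|dt|$ as $x$ moves inward. Furthermore
$$
|V| \lesssim \eta(s) := \frac{(s + R_2)(s + R_3)}{\mu^2(s + d_1)^2}
\le \frac{1}{\kappa_1^2}, \qquad |dt| \asymp \mu\sqrt{\frac{s +
d_1}{s(s + R_2)(s + R_3)}}\,|ds|.
$$
Let $R \le R'$ be the two numbers $R_2$, $R_3$, and let $r =
\min(d_1, R)$. We have
$$
\frac{s + d_1}{s + R'} \ge \frac{d_1}{d_1 + R'}, \qquad \frac{s +
r}{s + R} \ge \frac{d_1}{d_1 + R},
$$
and hence $|d\log\eta| \lesssim |ds|/(s + r) \lesssim |dt|/\kappa_1$.

By (\ref{riccati}), $d|w| \le (-|w| + |w|^2 + C\eta)\,|dt|$. Fix a
large absolute constant $C'$, so that $|w| < C'\eta$ near infinity,
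and then take $C_0$ large. At a first point where $|w| = C'\eta$ we
would have $d\log|w| \le -\frac12|dt| < d\log\eta$, which is
impossible. Therefore
\begin{equation}\label{w}
|w| \lesssim \eta \quad\mbox{on the whole ray}.
\end{equation}
In particular $v$ does not vanish on the ray. Since $R'$ is
comparable to the diameter $D$ of $\T$, we also get
\begin{equation}\label{int-w}
\int_{s \le 20D}|w|\,|dt| \lesssim \frac{\sqrt{R'}}{\mu}
\int_0^\infty\frac{\sqrt{s} + \sqrt{R}}{(s + d_1)^{3/2}s^{1/2}}\,ds
\lesssim \frac{1}{\kappa_1}.
\end{equation}

Step 2: (Joining Two Rays). Go out from $e_2$ along its ray to the
circle $|x - e_2| = 10D$, follow this circle counterclockwise to the
ray of $e_3$, and go in to $e_3$. This path lifts to a path from
$\omega_2/2$ to $-\omega_3/2$. Indeed, for the hexagonal torus the
rays are the images of the segments $(0, \omega_j/2]$, and the
general case follows by continuity. The same remark identifies the
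value (\ref{endpoint}) at the end of the $j$-th ray with $\pm p_j$,
so $p_j \ne 0$.

Step 1 applies to the radial rays leaving the circle, with $\eta
\asymp \mu^{-2}$. So the circular part contributes $O(1/\mu)$ to
$\int|w|\,|dt|$. As $(y^2)'$ is odd, (\ref{endpoint}) gives
\begin{equation}\label{exact}
-\frac{p_3}{p_2} = \frac{1 + w(e_3)}{1 + w(e_2)}\,
\exp\Big(-\pi i\mu K_1 + 2\int w\,dt\Big).
\end{equation}
The first bound for $\ep_1$ follows from (\ref{w}) and
(\ref{int-w}).

Step 3: (A Short Side). Let $R_1 \le c_0d_2$. Then $d_3 \asymp d_2$,
$R_2 \asymp R_3 \asymp D$ and $\kappa_2^2 \asymp \mu^2d_2/D$. We now
join the two rays along the circle $|x - e_2| = 10R_1$.

The radial rays leaving this arc make an angle at most $\pi/2 + 0.2$
with $e_2 - e_1$. The direction of $e_2 - E$ differs from that of
$e_2 - e_1$ by $O(c_0)$. So on these rays the arguments of $x - E$
and $x - e_1$ differ by at most $\pi/2 + 0.2 + O(c_0)$, while those
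of $x - e_2$ and $x - e_3$ differ by at most $0.11$. Hence again
$\re dt \ge \frac12|dt|$, and (\ref{w}) holds with the function
$\eta$ of the vertex $e_2$.

On the new path we thus have $|w| \lesssim R_1/(d_2\kappa_2^2)$ and
$\int|dt| \lesssim \kappa_2$. Now (\ref{exact}) gives the second
bound.
\end{proof}

\section{Counting Away from the Rectangular Tori}

In this section we fix $\epsilon > 0$ and assume that all $\Theta_j
\le \pi - \epsilon$. Constants depend on $\epsilon$ only. We write
$\sigma_j$, $X_j$ for the cyclic versions of $\sigma_1 = \sigma$,
$X_1 = X$.

By Lemma \ref{inside} and the law of sines, on $\gamma_1$ the cross
ratio $X$ is bounded and stays away from $[1, \infty)$, and
\begin{equation}\label{sides}
R_2d_2 \asymp R_3d_3 \gtrsim R_1d_1.
\end{equation}
So Lemma \ref{ratio} gives, on $\gamma_1$,
\begin{equation}\label{on-leg}
\begin{split}
&|K_1'| \asymp (R_2d_2)^{-1/2}, \qquad c \le -\re\sigma \le 1 - c,\\
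&c \le \im\sigma \asymp |\sigma| \lesssim \log(C/|X|).
\end{split}
\end{equation}

For $M > 0$, we call a point $E \in \gamma_j$ {\it $M$-regular} if
$$
\mu K_j(E_c) + M \le \mu K_j(E) \le \mu - M.
$$

\begin{lemma}\label{size}
At an $M$-regular point of $\gamma_j$ we have $\kappa \gtrsim M$. If
$M$ is large, then $|\sigma_j(E)|\sup|\ep_j| \le C$, where the
supremum is over the $c_0$-near configurations.
\end{lemma}

\begin{proof}
Scale $\T$ to diameter $1$ and label the vertices so that $R_1$ is
the shortest side. Then $R_2 \asymp R_3 \asymp 1$, $\Theta_1 \le
\pi/3$ and $\Theta_2, \Theta_3 \ge \epsilon/2$. Also $\kappa_1
\asymp \mu d_1$, and $\kappa_j \asymp \mu d_j/\sqrt{d_j + R_1}$ for
$j = 2, 3$. We use $d_2 + d_3 \ge R_1$, and the inequality $|1 -
\sqrt{1 + a}| \le |a|$ in (\ref{K}).

On $\gamma_1$, (\ref{sides}) gives $d_2 \asymp d_3 \gtrsim R_1$, so
$\kappa_2 \asymp \kappa_3 \asymp \mu\sqrt{d_2}$. By (\ref{K}), $0
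\le K_1 \lesssim \sqrt{d_2}$ and $1 - K_1 \lesssim d_1$. Hence
$\kappa \gtrsim M$.

Next, $1/d_1 \lesssim \kappa_2$. This is clear if $d_1 \ge \frac14$,
and otherwise $\kappa_2 \asymp \mu \gtrsim 1/d_1$. Since $|X| \asymp
R_1d_1/d_2$, we get $|\sigma| \lesssim \log(C\kappa_2d_2/R_1)$. By
Lemma \ref{wkb}, $|\ep_1| \lesssim R_1/(d_2\kappa_2)$ whether or not
$R_1 \le c_0d_2$. So the product is bounded.

On $\gamma_2$, the cyclic version of (\ref{sides}) reads $d_3 \asymp
R_1d_1 \gtrsim d_2$. Thus $d_1 \asymp 1$ and $d_2 \lesssim d_3
\asymp R_1$, which gives
$$
\kappa_1 \asymp \mu, \qquad \kappa_3 \asymp \mu\sqrt{R_1}, \qquad
\kappa_2 \asymp \mu d_2/\sqrt{R_1} \lesssim \kappa_3.
$$
For $x \in [e_3, e_1]$ we have $|e_2 - x| \gtrsim R_1 + |x - e_3|$.
Averaging over this side, we find $1 - K_2 \lesssim d_2/\sqrt{R_1}$.
Hence $\kappa \gtrsim M$. Finally $|X_2| \asymp d_2/R_1 \gtrsim
1/\kappa_3$ and $|\ep_2| \lesssim 1/\kappa_3$, so the product is
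again bounded. The leg $\gamma_3$ is symmetric to $\gamma_2$.
\end{proof}

We return to an arbitrary labeling. Call an integer $m$ {\it
$M$-regular} for $\gamma_1$ if $m = \mu K_1(E_m)$ at an $M$-regular
point $E_m \in \gamma_1$.

\begin{proposition}\label{steps}
If $M$ is large, each $M$-regular integer $m$ determines a gap $D_m$
near $E_m$, as in Lemma \ref{gap}, and these gaps are pairwise
disjoint. If $D_m$ and $D_{m + q}$ are both occupied, then
$$
\operatorname{dist}\big(q\re\sigma(E_m), \mathbb{Z}\big) \le Cq^2/M.
$$
\end{proposition}

\begin{proof}
Evaluate $d_j$ and $\kappa$ at $E_m$, put $d = \min d_j$, and let $U
= \{|E - E_m| \le cd\}$ with $c$ small. On $U$ the cross ratio $X$
changes by a factor close to $1$. By (\ref{sigma}) the same is true
of $K_1'$, and $\sigma$ changes by $O(1)$.

The triangle inequality gives $(d_j + R_k)(d_j + R_l) \ge R_2d_2$
whenever $\{j, k, l\} = \{1, 2, 3\}$. Taking $j$ with $d_j = d$, we
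get $\mu d\,|K_1'| \gtrsim \kappa \gtrsim M$. So $\zeta = \mu K_1$
is a coordinate on $U$ whose range contains the disc $|\zeta - m|
\le cM$.

By Cauchy's estimates and Lemmas \ref{wkb} and \ref{size}, on a disc
of half this radius the derivatives in $\zeta$ of $\sigma$, $\ep_3$
and $\sigma(E_m)\ep_1$ are $O(1/M)$. Hence $k_1 = \zeta + \ep_1$ is
also a coordinate, and for $|k_1 - m| \le 2$
\begin{equation}\label{dk3}
\frac{dk_3}{dk_1} = \frac{\sigma + d\ep_3/d\zeta}{1 + d\ep_1/d\zeta}
= \sigma(E_m) + O(1/M).
\end{equation}

Integrating along $\gamma_1$ from $E_c$, and keeping only the part
with $m - cM \le \zeta \le m$, we obtain from (\ref{on-leg})
$$
\mu\im K_3(E_m) = \int\im\sigma\,d\zeta \gtrsim M|\sigma(E_m)|.
$$
Together with (\ref{dk3}), this gives $|p_1/p_2| = e^{-\pi\im k_3}
\le e^{-cM|\sigma(E_m)|}$ for $|k_1 - m| \le 2$. So Lemma \ref{gap}
applies, with $S\beta \lesssim 1/M$.

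The disc $D_m$ lies within distance $Cd/M$ of $E_m$. If two such
discs met, they would lie in one chart $k_1$, where they are
disjoint. Finally we integrate (\ref{dk3}) over $q$ consecutive
steps, and use $\sigma(E_{m + 1}) - \sigma(E_m) = O(1/M)$.
\end{proof}

Take $q = 1$ and fix $M$ large. By (\ref{on-leg}), two consecutive
gaps are never both occupied. There are at least $\mu L_j - 2M - 1$
regular integers for $\gamma_j$, so this leg carries at least
$\frac12\mu L_j - M - 1$ empty gaps. Since $\sum L_j = 1$ and $\mu >
n$, Proposition \ref{count} yields
\begin{equation}\label{away}
N_n(T) \le \frac n2 + 3M + 3 \qquad\mbox{if all } \Theta_j \le \pi -
\epsilon.
\end{equation}

\section{Counting Near the Rectangular Tori}

When $\T$ collapses, $\re\sigma$ tends to an integer and the last
argument breaks down. On the other hand the phase $\re k_3$ then
passes through only a few integers. We show that it does so strictly
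monotonically, by using its analytic dependence on the torus.

\begin{proposition}\label{near}
There are absolute constants $\epsilon > 0$ and $n_0$ such that
$N_n(T) \le n/2$ whenever $n \ge n_0$ and $\T$ has an angle at least
$\pi - \epsilon$.
\end{proposition}

\begin{proof}
Let $\Theta_3 \ge \pi - \epsilon$. Normalize $e_1 = 1$, $e_2 = 0$,
$e_3 = \lambda e^{-i\theta}$, with $0 < \lambda < 1$ and $\theta =
\Theta_2 \in [0, \epsilon]$. We claim that for small $\epsilon$ and
large $n$ there are at least
\begin{equation}\label{many}
\mu\Big(1 - \frac2\pi\arcsin\sqrt\lambda - 0.02 - C\epsilon\Big) - C
\end{equation}
disjoint empty gaps on which $|p_1|$ is the smallest of the $|p_j|$.

The mirror statement gives gaps on which $|p_2|$ is smallest, with
$\lambda' = |e_3 - e_1|$ in place of $\lambda$. As $\lambda +
\lambda' \le 1/\cos\epsilon$, the sum $\arcsin\sqrt\lambda +
\arcsin\sqrt{\lambda'}$ tends to $\pi/2$ uniformly as $\epsilon \to
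0$. So there are more than $n/2$ empty gaps in all, and Proposition
\ref{count} finishes the proof.

The claim is trivial if $1 - \lambda < 10^{-4}$, so assume the
opposite. Put $a = 10^{-8}$, $J = [\lambda + a, 1 - a]$ and $S =
\log(2/\lambda)$. All constants below are absolute.
\smallskip

Step 1: (The Collapsed Triangle). Let $\theta = 0$. On $[\lambda,
1]$ the function $K_1$ increases from $\frac2\pi\arcsin\sqrt\lambda$
to $1$. By (\ref{K}), the two end intervals outside $J$ account for
at most $\sqrt{a/(1 - \lambda)} + a/(1 - \lambda) < 0.02$ of this
increase.

On $(\lambda, 1)$ we have $0 < X < 1$, so $\sigma \in
i\mathbb{R}_+$. Within distance $a/2$ of $J$ we have $X \asymp
\lambda$ and $1 - X \asymp 1$. There $K_1' \asymp 1$, $|\sigma|
\asymp S$ and $\kappa_j \asymp \mu$. Since $K_3(e_3) = 1$,
integration gives $\im K_3 \gtrsim S$ on $J$.
\smallskip

Step 2: (Analytic Dependence). Now let $E$ and $\theta$ be complex,
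with $\operatorname{dist}(E, J) \le c$ and $|\theta| \le c$. Lemma
\ref{wkb} applies and gives $|\ep_1| \lesssim \lambda/\mu$ and
$|\ep_3| \lesssim 1/\mu$. Integrating $|\phi|$ along the path used
in its proof shows that $|K_3| \lesssim S$. By Cauchy's estimates,
$\im K_3 \gtrsim S$ still holds after shrinking $c$. Hence
$$
|p_1/p_2| \le \beta := e^{-c\mu S}.
$$

We take $k = k_1$ and $\theta$ as coordinates, for $k$ within $c\mu$
of the interval $I = \mu K_1(J)$ of Step 1 and $|\theta| \le c$. Let
$E^*(k, \theta)$ be the solution of $\mu K_1 = k$. It differs from
the point with $k_1 = k$ by $O(\lambda/\mu^2)$. Since $\lambda S
\lesssim 1$,
\begin{equation}\label{k3}
k_3(k, \theta) = \mu K_3(E^*) + \mathcal{E}(k, \theta), \qquad
|\mathcal{E}| \lesssim 1/\mu,
\end{equation}
with $\mathcal{E}$ holomorphic. After shrinking $c$ again, we have
$\p_k k_3 = \sigma(E^*) + \p_k\mathcal{E} = O(S)$,
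$\p_\theta\p_k\mathcal{E} = O(\mu^{-2})$ and $\p_\theta k_3 = O(\mu
S)$. Also $\sigma(E^*)$ has bounded derivative in $\theta$, because
$\log X$ does. By Lemma \ref{gap}, every integer $m \in I$ gives a
gap $D_m$.
\smallskip

Step 3: (Monotonicity of the Phase). Let $k \in I$ and $0 < \theta
\le \epsilon$. Near $J$, the zero set of $\im K_1$ is a graph over
the real axis, and $\im K_1$ has opposite signs on the two sides of
$\T$ issuing from $e_1$. So $E^* \in \T$. Consequently $|\im E^*|
\le \lambda\theta$, while $\re E^* \ge \lambda + a/2$ for small
$\epsilon$. Thus
$$
\Omega_3 \ge \theta_{23} = \theta - |\arg E^*| \ge a\theta/3.
$$
By (\ref{slope}), and since $\re\sigma = 0$ at $\theta = 0$, we get
$-\re\sigma(E^*) \asymp \theta$. Put
$$
f(k) = \re\big(k_3(k, \theta) - k_3(k, 0)\big), \qquad k \in I.
$$
For large $n$, (\ref{k3}) now yields
\begin{equation}\label{f}
c\theta \le -f' \le C\theta, \qquad |f| \le C\mu S\theta.
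\end{equation}
This holds trivially for $\theta = 0$ as well.
\smallskip

Step 4: (Counting). For $\theta = 0$ and real $E$, Lemma
\ref{sines}(3) shows that $\re k_3$ is a fixed number $h \in
\mathbb{Z} + \frac12$, and that $|\im k_1| \le \beta^2$. Hence $\re
k_3(k, 0) = h + O(S\beta^2)$ for $k \in I$.

Suppose that $D_m$ is occupied. By Lemma \ref{gap}, $h + f(m)$ is
within $CS\beta$ of an integer. In particular $|f(m)| \ge \frac14$,
so $\theta \gtrsim 1/(\mu S)$ by (\ref{f}). For large $n$, $S\beta$
is then much smaller than $\theta$. By the lower bound for $-f'$,
different occupied gaps give different integers. By the upper bound,
there are at most $C\theta\mu + 2$ such integers. All other $D_m$
are empty, which proves (\ref{many}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Take $\epsilon$ and $n_0$ from Proposition \ref{near}. For $n \ge
n_0$, combine that proposition with (\ref{away}). For $n < n_0$, use
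the bound $N_n(T) \le n$ of \cite{LW} and \cite{CL2}.
\end{proof}

\section{Rhombus Tori and the Limiting Density}

Now fix a torus $T$ which is not rectangular. Then \S5 applies, with
constants depending on $T$. We call the leg $\gamma_j$ {\it
symmetric} if the two sides of $\T$ at $e_j$ are equal. The
hexagonal torus has three symmetric legs, every other non-square
rhombus torus has one, and the remaining tori have none.

\begin{lemma}\label{symmetric}
If $\gamma_1$ is symmetric, then $D_m$ is occupied for every odd
$M$-regular integer $m$.
\end{lemma}

\begin{proof}
Rotate the lattice so that $\omega_1 > 0$ and $\omega_3 =
\bar\omega_2$. Then $\gamma_1$ is a real segment. For real $E$ we
have $p_1 \in \mathbb{R}$ and $p_3 = \bar p_2$, so $k_1$ is real.
Hence the center of $D_m$ is a real value of $E$. For odd $m$,
(\ref{kj}) gives $p_3 = p_2$ at this point. So all $p_j$ are real,
and $0 < |p_1| < |p_2| = |p_3|$. By Lemma \ref{sines}(2) the center
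is unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $M$. By Lemma \ref{symmetric}, each leg carries at least
$\frac12\mu L_j - M - 1$ occupied gaps, and $\sum L_j = 1$.
\end{proof}

\begin{lemma}\label{nonconstant}
If $\gamma_1$ is not symmetric, then $\re\sigma$ is not constant
along $\gamma_1$.
\end{lemma}

\begin{proof}
Translate so that $e_1 = 0$. Put $b = \sqrt{e_2e_3}$ and $\varsigma
= 1/e_2 + 1/e_3$. We have $\langle 1/x\rangle = 1/b$ and $\langle
1/x^2\rangle = \varsigma/(2b)$. So near $E = 0$, (\ref{K}) and
(\ref{sigma}) give
$$
t := 1 - K_1 = \frac{E}{2b}\Big(1 + \frac{\varsigma E}{8} +
\cdots\Big), \qquad e^{\pi i\sigma} = \mathrm{const}\cdot E\Big(1 +
\frac{\varsigma E}{2} + \cdots\Big).
$$
Hence $e^{\pi i\sigma} = \mathrm{const}\cdot t\,(1 + \frac34
b\varsigma\,t + \cdots)$. On $\gamma_1$ the variable $t$ is
positive. If $\re\sigma$ is constant there, then $b\varsigma =
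\sqrt{e_2/e_3} + \sqrt{e_3/e_2}$ is real. As $e_2/e_3$ is not real,
this forces $|e_2| = |e_3|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
For rectangular tori $N_n(T) = 0$ by \cite{CL1}. For the others we
show that
\begin{equation}\label{d-formula}
d(T) = \frac12\sum_{\gamma_j\ \mathrm{symmetric}} L_j.
\end{equation}
This implies the theorem, since $L_j > 0$ and $\sum L_j = 1$. The
lower bound for $N_n(T)/n$ is Lemma \ref{symmetric}.

For the upper bound, we know from \S5 that a symmetric leg carries
$\frac12\mu L_j - O(1)$ empty gaps. Suppose that $\gamma_1$ is not
symmetric. Fix a small $a > 0$ and a large integer $q_0$, and apply
Proposition \ref{steps} with $M = a\mu$. The $M$-regular points then
form a fixed compact subarc of $\gamma_1$. By Lemma
\ref{nonconstant} and analyticity, this subarc has only finitely
many points where $q\re\sigma \in \mathbb{Z}$ for some $1 \le q \le
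q_0$.

Hence, with $o(n)$ exceptions, an occupied gap is followed by $q_0$
empty ones. So $\gamma_1$ carries at least $\mu(L_1 - 2a - 1/q_0) -
o(n)$ empty gaps. We insert these counts into Proposition
\ref{count}, and let $n \to \infty$, then $a \to 0$ and $q_0 \to
\infty$. This gives (\ref{d-formula}).
\end{proof}

\end{document}
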